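\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\def\eoe{\unskip\ \hfill$\diamond$\smallskip}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\DD}{\operatorname{DD}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\hq}{/\!\!/}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
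\newtheorem*{repmain}{Theorem \ref{t:conj}$'$}
\newtheorem*{repconn}{Corollary \ref{c:conn}$'$}
\newtheorem*{repsimple}{Corollary \ref{c:simple}$'$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Equivariant gerbes on arbitrary compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines which bundle gerbes over a compact Lie group can be made equivariant for the conjugation action. The group need not be simple, semisimple or connected. The criterion is an explicit system of linear equations on a finite extension of the integral lattice, which we solve for connected groups and for split extensions of semisimple groups. The method also treats every action of a compact connected group by two-sided translations.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

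Murray's bundle gerbes \cite{Mu} give geometric form to the third integral cohomology of a manifold: a bundle gerbe $\calG$ is determined, up to stable isomorphism, by its Dixmier-Douady class $\DD(\calG)$. Some of the most studied examples live on a compact Lie group $K$, and their applications to twisted $K$-theory and to gauged Wess-Zumino-Witten models require equivariance under conjugation. One is thus led to ask for the image of the forgetful map
\begin{equation}\label{eq:forget}
H^3_K(K;\ZZ)\longrightarrow H^3(K;\ZZ).
\end{equation}

For $K$ simple and simply connected, \eqref{eq:forget} is an isomorphism, and Meinrenken \cite{Me} built a finite dimensional equivariant gerbe representing the generator. (See \cite{NQ} for a recent account of a construction by loop groups.) Gaw\c{e}dzki and Reis \cite{GR} built the basic gerbes on the remaining connected simple groups. For these groups Krepski \cite{Kr} proved that a gerbe has an equivariant extension exactly when its level is divisible by the basic level of Toledano Laredo \cite{TL}.

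Several results go beyond this setting. Brylinski \cite{Br} constructs equivariant gerbes on a connected group from invariant bilinear forms satisfying an integrality condition. Gaw\c{e}dzki, Suszek and Waldorf \cite{GSW2} analyse the successive obstructions to an equivariant structure. They compute the first of these, the global gauge anomaly, for a connected group acting by conjugation on a semisimple one. De Fromont, Gaw\c{e}dzki and Tauber \cite{FGT} do so for twisted conjugation on simple groups, and Mohrdieck \cite{Mo} discusses the related twisted loop groups. Finite groups generated by central translations and an inversion are treated in \cite{GSW1}. Freed, Hopkins and Teleman \cite{FHT} work with an arbitrary compact Lie group, but start from a given equivariant twisting. As far as we know, the image of \eqref{eq:forget} has not been determined for disconnected groups.

The main contribution of this paper is a description of that image for every compact Lie group. The problem can be treated one component $K_0x$ at a time, where $K_0$ is the identity component. Let $H\subset K$ be the stabilizer of $K_0x$ under conjugation. Choose $x$ so that $f=\Ad_x$ preserves a pinning of $K_0$, and choose a finite subgroup $E\subset H$ that preserves the pinning and meets every component of $H$. With $\ft$ the Cartan subalgebra, put
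\begin{equation}\label{eq:conjdata}
\begin{gathered}
\Gamma=\{(v,h)\in\ft\rtimes E:\exp v=hxh^{-1}x^{-1}\},\qquad M=\{\mu\in\ft:\exp\mu\in E\},\\
j:M\to\Gamma,\qquad j\mu=(\mu-f\mu,\exp\mu).
\end{gathered}
\end{equation}
Both $\Gamma$ and $M$ contain the integral lattice $\Lambda$ with finite index. A gerbe on $K_0x\cong K_0$ has three invariants, recalled in Section \ref{s:gerbes}. They are its level $\ell$, which is an invariant symmetric form, an alternating $3$-form $c$ on the centre $\fz$ of the Lie algebra, and a holonomy form $\omega:\Lambda\times\Lambda\to\RR/\ZZ$, defined modulo $\wedge^2\fz^*$. Write $\ee(r)=e^{2\pi ir}$.

\begin{repmain}
Let $K$ be any compact Lie group. A bundle gerbe $\calG$ on $K_0x$ has an $H$-equivariant extension if and only if $\ell$ and $c$ are $E$-invariant, $c((1-f)\fz,\cdot,\cdot)=0$, and the linear equations \eqref{eq:1}--\eqref{eq:4} on $\Gamma$ and $M$ have a solution whose commutator is a holonomy form of $\calG$.

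When $c=0$, a solution amounts to a form $b(\xi,\zeta)=\frac12\ell(\xi+f\xi,\zeta)+b_0(\xi,\zeta)$, where $b_0$ is an $E$-invariant bilinear form on $\fz$ with $b_0(\xi,\xi-f\xi)=0$, a central extension $\widehat\Gamma$ of $\Gamma$ by $\U(1)$, and lifts $e_\alpha$ of the simple coroots and $\hat\jmath$ of $j$, such that for all $\hat\gamma$ over $(v,h)$,
\begin{gather*}
\hat\gamma e_\alpha\hat\gamma^{-1}=\ee\big(\tfrac12\ell(h\alpha^\vee,v)\big)e_{h\alpha},\qquad
\hat\gamma\hat\jmath(\mu)\hat\gamma^{-1}=\ee\big(b(h\mu,v)\big)\hat\jmath(h\mu),\\
\hat\jmath(\mu+\nu)=\ee\big(\tfrac12b(\mu,\nu-f\nu)\big)\hat\jmath(\mu)\hat\jmath(\nu).
\end{gather*}
\end{repmain}

The proof does not use the classification of simple groups. In many cases the equations can be solved outright. Let $\Lambda'\subset\Lambda$ be the integral lattice of the commutator subgroup of $K_0$.

\begin{repconn}
A bundle gerbe of level $\ell$ on a compact connected Lie group has an equivariant extension if and only if $\ell(\Lambda',\Lambda)\subset\ZZ$.
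\end{repconn}

\begin{repsimple}
Let $K=K_0\rtimes F$, where $K_0$ is simple and the finite group $F$ acts by diagram automorphisms. A bundle gerbe on $K$ has an equivariant extension if and only if its Dixmier-Douady class is $F$-invariant and its invariants on each component $K_0f$ satisfy
\[
\omega(\lambda,\mu-f\mu)\equiv\tfrac12\ell(\lambda,\mu+f\mu)\mod\ZZ\qquad(\lambda,\mu\in\Lambda).
\]
\end{repsimple}

Either corollary contains Krepski's theorem. The congruences themselves are familiar: for semisimple groups the first is the no-anomaly condition of \cite{GSW2}, and the second is that of \cite{FGT}. The point of Corollary \ref{c:simple} is that the component group adds no further obstruction. For non-split groups it does. We exhibit a group with identity component $\SU(p)$ on whose other components only levels divisible by $p$ extend (Proposition \ref{p:example}).

We also vary the acting group. The theorem above is a special case of Theorem \ref{t:main}, which covers in addition all actions of compact connected groups by two-sided translations. Theorem \ref{t:inner} gives a closed criterion for any compact group, connected or not, acting by inner automorphisms on any compact connected group.

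Three ideas are borrowed. Pairs $(\ell,\omega)$ appear in Toledano Laredo's classification of central extensions of loop groups \cite{TL}. Describing a geometric object by an extension of $\Lambda$ with preferred lifts of the coroots follows the pattern of Brylinski and Deligne \cite{BD}. The subgroup $N$ of Section \ref{ss:affine} is the quasi-torus used in \cite{FHT}.

\bigskip

Section \ref{s:prelim} fixes notation and proves two lemmas on equivariant cohomology. Section \ref{s:gerbes} recalls equivariant bundle gerbes and the invariants $\ell$, $c$ and $\omega$. In Section \ref{s:obs} we derive the equations from a cell complex that approximates the Borel construction. Section \ref{s:conj} applies them to conjugation.

\section{Preliminaries and notation}\label{s:prelim}

Until Section \ref{s:conj}, the compact Lie group $K$ is connected. Cohomology has integer coefficients unless others are shown, and $V\hq H$ is the Borel construction of an $H$-space $V$.

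\subsection{Lattices and invariant forms}\label{ss:lie}

Fix a maximal torus $T\subset K$ and a system of simple roots. Write $\ft=\ft'\oplus\fz$, where $\ft'=\ft\cap[\fk,\fk]$ and $\fz$ is the centre of $\fk$. Let $\Lambda=\ker(\exp:\ft\to T)$ and $\Lambda'=\Lambda\cap\ft'$. Let $Q^\vee\subset P^\vee\subset\ft'$ be the coroot and coweight lattices, and put $Z=\Lambda/Q^\vee=\pi_1(K)$.

Fix a \emph{pinning}: for each simple root $\alpha$, a root homomorphism $\varphi_\alpha:\SU(2)\to K$ sending $\operatorname{diag}(\ee(t),\ee(-t))$ to $\exp(t\alpha^\vee)$. The $\varphi_\alpha$ generate $\pi_3(K)$, and $\pi_2(K)=0$. An automorphism is \emph{pinned} if it permutes the $\varphi_\alpha$. Every automorphism is uniquely the product of an inner and a pinned one.

Each class in $H^3(K;\RR)$ has a unique bi-invariant representative
\begin{equation}\label{eq:eta}
\eta=\eta_\ell+c,\qquad\eta_\ell=\tfrac1{12}\ell(\theta^L,[\theta^L,\theta^L]).
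\end{equation}
Here $\ell$ is an invariant symmetric form on $[\fk,\fk]$, $c\in\wedge^3\fz^*$, and $\theta^L,\theta^R$ are the Maurer-Cartan forms. Forms on the centre or on the semisimple part of a Lie algebra are always extended by zero on the other summand. For $a,a'\in\fk$, with right and left invariant vector fields $a^R$ and $a'^L$, the structure equations give
\begin{equation}\label{eq:contract}
\iota(a^R-a'^L)\,\eta_\ell=\tfrac12\,d\big(\ell(a,\theta^R)+\ell(a',\theta^L)\big).
\end{equation}
If $\eta$ has integer periods, then $\frac12\ell(\alpha^\vee,\alpha^\vee)=\pm\int\varphi_\alpha^*\eta$ is an integer. Since $\ell(\alpha^\vee,\cdot)=\frac12\ell(\alpha^\vee,\alpha^\vee)\alpha$, it follows that $\ell(Q^\vee,P^\vee)\subset\ZZ$.

\subsection{Adapted actions}\label{ss:affine}

Let a compact Lie group $H$ act on $K$ through a homomorphism $H\to K\rtimes\operatorname{Aut}(K)$. Choose a maximal torus $S\subset H$, with Lie algebra $\fs$, and a Weyl chamber. Let $N\subset H$ be the subgroup preserving both. It meets every component of $H$, and $N\cap H_0=S$.

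\begin{definition}
The action is \emph{adapted} if each $h\in N$ acts by
\[
h\cdot k=\exp(a)\,\sigma_h(k)\exp(-a')
\]
for some $a,a'\in\ft$ and some pinned automorphism $\sigma_h$.
\end{definition}

If $H$ is connected, then $N=S$ maps into a maximal torus of the group of two-sided translations. The action therefore becomes adapted after conjugation by such a translation, which acts trivially on $H^3(K)$. We shall see in Section \ref{ss:all} that conjugation on any component of a compact Lie group is adapted as well.

Fix an adapted action. The group $N$ acts on $\ft$ through $\sigma$, permuting the simple coroots, and on $\fs$ through $\Ad$. We write both actions by juxtaposition. For $X\in\fh$, the vector field $X^\sharp=\frac{d}{dt}\big|_0\exp(tX)\cdot k$ has the form $a(X)^R-a'(X)^L$, where $a(X)$ and $a'(X)$ are unique up to a common element of $\fz$. On $\fs$, their difference is an $N$-equivariant linear map
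\[
J=a-a':\fs\to\ft.
\]

We also fix a finite subgroup $E\subset N$ that meets every component. Such a subgroup exists in any compact Lie group whose identity component is a torus. Indeed, if there are $n$ components, the class of the extension is killed by $n$, so it comes from an extension by the $n$-torsion of the torus.

\subsection{Equivariant cohomology}\label{ss:eq}

We use the Cartan model with differential $d+\iota(X^\sharp)$. Consider the following condition on the form \eqref{eq:eta}:
\begin{equation}\label{eq:inv}
\ell\text{ and }c\text{ are }E\text{-invariant, and }c(J\fs,\cdot,\cdot)=0.
\end{equation}
Call a bilinear form $b:\fs\times\ft\to\RR$ \emph{admissible} if $b(X,JX)=0$ for all $X\in\fs$, and
\[
b(X,\zeta)=\tfrac12\ell\big(a(X)+a'(X),\zeta\big)+b_0(X,\zeta)
\]
for an $E$-invariant pairing $b_0$ between the centre of $\fh$ and $\fz$. To such a form we attach
\begin{equation}\label{eq:beta}
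\beta(X)=\tfrac12\ell(a(X),\theta^R)+\tfrac12\ell(a'(X),\theta^L)+b_0(X,\theta^L)\qquad(X\in\fh).
\end{equation}

\begin{lemma}\label{l:real}
If $[\eta]$ extends to $H^3_H(K;\RR)$, then \eqref{eq:inv} holds. If \eqref{eq:inv} holds, the extensions of $[\eta]$ are exactly the classes $[\eta-\beta]$ with $b$ admissible.
\end{lemma}

\begin{proof}
The group $H$ preserves the space of bi-invariant forms and acts on it through $\pi_0H$. If $[\eta]$ extends, then $\eta$ is therefore invariant. The extension is represented by $\eta-\beta'$, where $\beta':\fh\to\Omega^1(K)$ is equivariant and
\[
d\beta'(X)=\iota(X^\sharp)\eta,\qquad\iota(X^\sharp)\beta'(X)=0.
\]
By \eqref{eq:contract} the bi-invariant form $\iota(X^\sharp)c$ is exact, hence zero. This proves \eqref{eq:inv}.

It also shows that $\beta'$ differs from the first two terms of \eqref{eq:beta} by an equivariant map into closed $1$-forms. Write this map as $b_0(X,\theta^L)+dg(X)$, with $b_0(X,\cdot)\in\fz^*$ and $g(X)$ a function of mean zero. Both terms are equivariant, so $b_0$ vanishes on $[\fh,\fh]$ and $dg$ is a Cartan coboundary. We may thus take $\beta'$ of the form \eqref{eq:beta}. For such a form, with $a=a(X)$ and $a'=a'(X)$,
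\[
\iota(X^\sharp)\beta(X)=\tfrac12\ell(a,a)-\tfrac12\ell(a',a')+b_0(X,a-a').
\]
On $\fs$ this equals $b(X,JX)$, so $b$ is admissible.

Conversely, if \eqref{eq:inv} holds and $b$ is admissible, then $\eta-\beta$ is equivariant and satisfies the cocycle conditions for $X\in\fs$. Every element of $\fh$ is conjugate into $\fs$, so it is a cocycle.
\end{proof}

\begin{lemma}\label{l:descent}
A class in $H^3_N(K)$ comes from $H^3_H(K)$ as soon as its real image comes from $H^3_H(K;\RR)$.
\end{lemma}

\begin{proof}
The fibre of $K\hq N\to K\hq H$ is the flag manifold $H/N=H_0/S$, which has no odd cohomology. The Serre spectral sequence gives an exact sequence
\[
H^3_H(K)\to H^3_N(K)\to H^1\big(K\hq H;H^2(H/N)\big),
\]
and likewise over $\RR$. The fundamental weights form a basis of $H^2(H/N)$, and the monodromy permutes them. Hence the last term is the first integral cohomology of a finite covering of $K\hq H$, and so it injects into its real counterpart.
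\end{proof}

\section{Bundle gerbes and their invariants}\label{s:gerbes}

A bundle gerbe on a manifold $V$ consists of a surjective submersion $W\to V$, a Hermitian line bundle over the fibre product $W^{[2]}$, and an associative product on that line bundle. It is \emph{(strongly) $H$-equivariant} if an action of $H$ on $V$ has been lifted to all these data. An \emph{$H$-equivariant extension} of $\calG$ is an equivariant bundle gerbe whose ordinary Dixmier-Douady class is $\DD(\calG)$, as in \cite{Kr}.

For compact $H$, such an extension exists if and only if $\DD(\calG)$ lies in the image of $H^3_H(V)$, and it can then be taken finite dimensional; see \cite{BX,St}. In brief, a class in $H^3_H(V)$ defines a $\U(1)$-gerbe on the quotient stack, which becomes trivial on the disjoint union $U$ of a good cover of $V$. It is therefore presented by a central extension of the pullback of the action groupoid to $U$. That groupoid is $W^{[2]}/H$ for the submersion $W=H\times U\to V$, and the central extension pulls back to the required line bundle on $W^{[2]}$.

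Now let $\calG$ be a bundle gerbe on $K$, and represent the real image of $\DD(\calG)$ by $\eta=\eta_\ell+c$. We call $\ell$ the \emph{level} of $\calG$. For simple $K$ it is the usual integer level times the basic inner product.

Choose a connection and a curving on $\calG$ with $3$-curvature $\eta$. The holonomy is a differential character \cite{CS}. That is, it is a homomorphism $\chi$ from smooth $2$-cycles to $\RR/\ZZ$, whose value on the boundary of a $3$-chain is the integral of $\eta$ over that chain. Moreover, $\DD(\calG)=[\eta-\delta\tilde\chi]$ for any real cochain $\tilde\chi$ inducing $\chi$.

\begin{definition}
For $\lambda,\lambda'\in\Lambda$, let $\omega(\lambda,\lambda')\in\RR/\ZZ$ be the value of $\chi$ on the torus $(t,t')\mapsto\exp(t\lambda+t'\lambda')$. Any function $\omega$ obtained in this way is a \emph{holonomy form} of $\calG$.
\end{definition}

The possible characters $\chi$ differ by the integrals of closed $2$-forms. Thus $\omega$ is determined up to adding an arbitrary element of $H^2(K;\RR)=\wedge^2\fz^*$. In particular it is unique when $K$ is semisimple.

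\section{The obstruction to an equivariant extension}\label{s:obs}

Throughout this section we fix an adapted action of $H$ on $K$, and a bundle gerbe $\calG$ on $K$ with invariants $\ell$ and $c$. We first write down the equations, then show that they are the coboundary equations of a cell complex.

\subsection{The equations}\label{ss:equations}

Define
\[
\Gamma=\{(v,h)\in\ft\rtimes E:\exp v=h\cdot1\},\qquad M=\{\mu\in\fs:\exp\mu\in E\}.
\]
The group $\Gamma$ is an extension of $E$ by $\Lambda$. It acts on $\ft$ by $\zeta\mapsto v+h\zeta$, covering the action of $E$ on $T$. The formula $j\mu=(J\mu,\exp\mu)$ defines a homomorphism from the lattice $M$ to $\Gamma$. For $\gamma=(v,h)$ we have $\gamma(j\mu)\gamma^{-1}=jh\mu$ and $\gamma\alpha^\vee\gamma^{-1}=h\alpha^\vee$.

For each $h\in E$, fix $a_h\in\ft$ such that
\[
h\cdot k=\exp(a_h)\,\sigma_h(k)\exp(v-a_h)\qquad\text{whenever }(v,h)\in\Gamma,
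\]
and take $a_1=0$. The element $a_h$ is unique modulo $P^\vee+\fz$, so the choice does not affect the next definition.

\begin{definition}\label{d:solution}
A \emph{solution} consists of an admissible form $b$ and functions $u:\Gamma\times\Gamma\to\RR/\ZZ$ and $s:M\to\RR/\ZZ$, with $u(1,\cdot)=u(\cdot,1)=0$, such that
\begin{align}
u(\gamma_2,\gamma_3)-u(\gamma_1\gamma_2,\gamma_3)+u(\gamma_1,\gamma_2\gamma_3)-u(\gamma_1,\gamma_2)&=\tfrac16c(v_1,h_1v_2,h_1h_2v_3),\label{eq:1}\\
u(h\alpha^\vee,\gamma)-u(\gamma,\alpha^\vee)&=\ell(h\alpha^\vee,a_h-\tfrac12v),\label{eq:2}\\
u(\gamma,j\mu)-u(jh\mu,\gamma)+s(h\mu)-s(\mu)&=b(h\mu,v),\label{eq:3}\\
s(\mu)+s(\nu)-s(\mu+\nu)-u(j\mu,j\nu)&=\tfrac12b(\mu,J\nu)\label{eq:4}
\end{align}
in $\RR/\ZZ$, for all $\gamma=(v,h)$ and $\gamma_i=(v_i,h_i)$ in $\Gamma$, all simple roots $\alpha$, and all $\mu,\nu\in M$. Its \emph{commutator} is the function $u(\lambda,\lambda')-u(\lambda',\lambda)$ on $\Lambda\times\Lambda$.
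\end{definition}

If $c=0$, then \eqref{eq:1} says that $u$ is the cocycle of a central extension $\widehat\Gamma=\Gamma\times\U(1)$. Put $e_\alpha=(\alpha^\vee,1)$ and $\hat\jmath(\mu)=(j\mu,\ee(-s(\mu)))$. The other three equations become
\begin{equation}\label{eq:group}
\begin{gathered}
\hat\gamma e_\alpha\hat\gamma^{-1}=\ee\big(\ell(h\alpha^\vee,\tfrac12v-a_h)\big)e_{h\alpha},\qquad
\hat\gamma\hat\jmath(\mu)\hat\gamma^{-1}=\ee\big(b(h\mu,v)\big)\hat\jmath(h\mu),\\
\hat\jmath(\mu+\nu)=\ee\big(\tfrac12b(\mu,J\nu)\big)\hat\jmath(\mu)\hat\jmath(\nu).
\end{gathered}
\end{equation}
Conversely, a central extension with lifts satisfying \eqref{eq:group} gives a solution, on choosing a section that passes through $1$ and the $e_\alpha$.

\subsection{A cell complex}\label{ss:complex}

Up to homotopy, a map $\phi:Y\to K\hq N$ is a principal $N$-bundle on $Y$ with a section of the associated bundle with fibre $K$. We shall build such data cell by cell, together with a piecewise smooth connection. In a trivialization they form a pair $(k,A)$, where $k$ is a map to $K$ and $A$ is an $\fs$-valued $1$-form. A gauge transformation $n$ acts by
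\[
(k,A)\mapsto(n\cdot k,\ \Ad_nA-dn\,n^{-1}).
\]

Start with the normalized bar construction $B\Gamma$ and the flat bundle defined by $\Gamma\to E\subset N$. On the simplex $[\gamma_1|\cdots|\gamma_n]$ take the pair $(\exp\zeta,0)$, where $\zeta$ is the affine map to $\ft$ with vertices $0,\ \gamma_10,\ \gamma_1\gamma_20,\dots$. Since $\ft$ is contractible, this identifies $B\Gamma$ with $T\hq E$ up to homotopy.

Let $D\subset\SU(2)$ be the hemisphere of matrices $\left(\begin{smallmatrix}z&y\\-y&\bar z\end{smallmatrix}\right)$ with $y\ge0$. Orient it so that its boundary is the loop $t\mapsto\operatorname{diag}(\ee(t),\ee(-t))$, and let $\rho$ be a $1$-form on $D$ that restricts to $dt$ on this loop. Form $Y$ by attaching the following cells to $B\Gamma$.

\begin{enumerate}
\item[(a)] For each simple root $\alpha$, a copy $D_\alpha$ of $D$ carrying $(\varphi_\alpha,0)$, attached along the edge $[\alpha^\vee]$.

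\item[(b)] For each $\mu\in M$, a copy $D_\mu$ of $D$ carrying $(1,\mu\rho)$. It is attached along $[j\mu]$ by the gauge transformation $\exp(t\mu)$, which takes $(1,\mu\,dt)$ to $(\exp(tJ\mu),0)$.

\item[(c)] For each $\gamma=(v,h)$ and each $\alpha$, a cylinder $[0,1]\times D$, with first coordinate $r$, carrying
\[
\big(\exp(ra_h)\,\varphi_{h\alpha}\exp(r(v-a_h)),\ 0\big).
\]
Its bottom is attached to $D_{h\alpha}$, and its top to $D_\alpha$ by the constant gauge transformation $h$. Its side is attached to the parallelogram $[\gamma|\alpha^\vee]-[h\alpha^\vee|\gamma]$.

\item[(d)] For each $\gamma=(v,h)$ and each $\mu$, a cylinder carrying $(\exp(rv),(h\mu)\rho)$. Its bottom is attached to $D_{h\mu}$, and its top to $D_\mu$ by $h$. Its side is attached to $[\gamma|j\mu]-[jh\mu|\gamma]$ by $\exp(t\,h\mu)$.

\item[(e)] For each $\mu,\nu\in M$, a ball bounded by $[j\mu|j\nu]-D_\mu-D_\nu+D_{\mu+\nu}$. Use coordinates $1\ge t_1\ge t_2\ge0$ on the triangle. Its pair is the transform of $(1,\mu\,dt_1+\nu\,dt_2)$ by $\exp(t_1\mu+t_2\nu)$, and this new trivialization matches those of the three discs. We extend the trivialization and $k=1$ over the ball, and extend $A$ arbitrarily.

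\item[(f)] For each $\alpha$, a sphere $\SU(2)$ at the base point, carrying $(\varphi_\alpha,0)$.
\end{enumerate}

\begin{lemma}\label{l:connected}
The resulting map $\phi:Y\to K\hq N$ is $3$-connected.
\end{lemma}

\begin{proof}
The group $\pi_2(Y,B\Gamma)$ is generated by the $\Gamma$-translates of the discs (a) and (b). The cylinders give $\gamma[D_\alpha]=[D_{h\alpha}]$ and $\gamma[D_\mu]=[D_{h\mu}]$, so the discs themselves generate. In a relative $\pi_2$, conjugation by an element equals the action of its boundary. The elements $\alpha^\vee$ and $j\mu$ fix the class of every disc, so the group is abelian. The balls show that $\mu\mapsto[D_\mu]$ is additive. We obtain a surjection
\[
Q^\vee\oplus M\longrightarrow\pi_2(Y,B\Gamma).
\]

On the other hand, the fibre of $K\hq E\to K\hq N$ is the torus $N/E=\fs/M$, and the pair $(K,T)$ is $1$-connected with $\pi_2(K,T)=Q^\vee$. The triple $(K\hq N,K\hq E,T\hq E)$ therefore has an exact sequence
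\[
0\to Q^\vee\to\pi_2(K\hq N,T\hq E)\to M\to0.
\]
The discs $D_\alpha$ map to the basis of $Q^\vee$, and $D_\mu$ maps to $\mu\in M$, up to an overall sign. Hence the composite $Q^\vee\oplus M\to\pi_2(K\hq N,T\hq E)$ is bijective, and $\phi$ is an isomorphism on relative $\pi_2$.

Both pairs are $1$-connected and $B\Gamma$ is aspherical. Thus $\pi_2$ and $\pi_1$ of either space are the kernel and cokernel of the boundary map to $\Gamma$, and $\phi$ is an isomorphism on both. Finally $\pi_3(BN)=0$, so the spheres (f) generate $\pi_3(K\hq N)$.
\end{proof}

Suppose that \eqref{eq:inv} holds and that $b$ is admissible. By Chern-Weil theory for piecewise smooth forms (see \cite{Du}), the class $\phi^*[\eta-\beta]$ is represented by the gauge invariant closed form
\[
\Omega=\eta(\nabla k)-\beta(dA)(\nabla k),\qquad\nabla k=dk+A^\sharp.
\]
Here the forms on $K$ are evaluated on $\nabla k$ in place of $dk$. Where $A=0$ we have $\Omega=k^*\eta$. Where $k=\exp\zeta$ takes values in $T$, we have
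\begin{equation}\label{eq:OmegaT}
\Omega=c(\vartheta)-b(dA\wedge\vartheta),\qquad\vartheta=d\zeta+JA.
\end{equation}
Integration makes $\Omega$ a cellular cocycle on $Y$.

\begin{lemma}\label{l:cochain}
Let $w$ be the cellular $\RR/\ZZ$-valued $2$-cochain with values $u(\gamma,\gamma')$ on $[\gamma|\gamma']$, zero on $D_\alpha$, and $s(\mu)$ on $D_\mu$. Then $\delta w\equiv\Omega\bmod\ZZ$ if and only if $(b,u,s)$ is a solution.
\end{lemma}

\begin{proof}
We evaluate both sides on each kind of $3$-cell. On $[\gamma_1|\gamma_2|\gamma_3]$, we integrate $c$ over an affine simplex with successive edges $v_1$, $h_1v_2$ and $h_1h_2v_3$. This gives \eqref{eq:1}.

A cylinder (c) has boundary $D_\alpha-D_{h\alpha}-[\gamma|\alpha^\vee]+[h\alpha^\vee|\gamma]$. The $\fz$-component of $k^*\theta^L$ is a multiple of $dr$, so $k^*c=0$. Also $\partial k/\partial r=a_h^R-(a_h-v)^L$. By \eqref{eq:contract} and Stokes' theorem,
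\[
\int\Omega=\int_0^1dr\int_{\{r\}\times\partial D}\tfrac12k^*\big(\ell(a_h,\theta^R)+\ell(a_h-v,\theta^L)\big)=\ell(h\alpha^\vee,a_h-\tfrac12v).
\]
This gives \eqref{eq:2}.

A cylinder (d) has boundary $D_\mu-D_{h\mu}-[\gamma|j\mu]+[jh\mu|\gamma]$. Here $\vartheta=v\,dr+(Jh\mu)\rho$, so \eqref{eq:OmegaT} reads $\Omega=-b(h\mu,v)\,dr\wedge d\rho$. The integral is $-b(h\mu,v)$, which gives \eqref{eq:3}.

On a ball (e) we have $\vartheta=JA$, so $c(\vartheta)=0$ by \eqref{eq:inv}. Since $b(\cdot,J\cdot)$ is alternating, $\Omega=-\frac12\,d\,b(A\wedge JA)$. The form $b(A\wedge JA)$ vanishes on the three discs and equals $2b(\mu,J\nu)\,dt_1\wedge dt_2$ on the triangle. The integral of $\Omega$ is thus $-\frac12b(\mu,J\nu)$, which gives \eqref{eq:4}.

The spheres (f) impose no condition, because $\eta$ has integer periods.
\end{proof}

Any $\RR/\ZZ$-valued cochain $w$ with $\delta w\equiv\Omega$ defines an integral class $[\Omega-\delta\tilde w]$, where $\tilde w$ is a real lift of $w$. Every integral class with real image $[\Omega]$ arises in this way. Adding a coboundary to $w$ changes neither this class nor the commutator. Since the edges $[\alpha^\vee]$ are distinct, we can always arrange that $w(D_\alpha)=0$.

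The construction for the trivial group gives a subcomplex $Y_1\subset Y$, over which $\phi$ lifts to a $3$-connected map $\phi_1:Y_1\to K$. The restriction of the cocycle $\Omega$ to $Y_1$ is $\phi_1^*\eta$.

\begin{lemma}\label{l:underlying}
Every holonomy form of $\calG$ is the commutator of a solution for the trivial group. Such a solution $w$ satisfies $[\phi_1^*\eta-\delta\tilde w]=\phi_1^*\DD(\calG)$ if and only if its commutator is a holonomy form of $\calG$.
\end{lemma}

\begin{proof}
Pull back a holonomy $\chi$ of $\calG$ to the cellular $2$-cycles of $Y_1$, and extend it to a cochain $w_0$ that vanishes on the $D_\alpha$. Then $\delta w_0\equiv\phi_1^*\eta$, and the integral class of $w_0$ is $\phi_1^*\DD(\calG)$. The cycle $[\lambda|\lambda']-[\lambda'|\lambda]$ maps to the torus spanned by $\lambda$ and $\lambda'$, so the commutator of $w_0$ is the holonomy form of $\chi$.

For another solution $w$, the cocycle $w-w_0$ defines a class in $H^2(Y_1;\RR/\ZZ)=H^2(K;\RR/\ZZ)$. The two integral classes differ by its Bockstein. They therefore agree exactly when $[w-w_0]$ lifts to $H^2(K;\RR)$, that is, when $[w-w_0]=0$ for some choice of $\chi$. The tori generate $H_2(K)=\wedge^2Z$, so $[w-w_0]=0$ exactly when the commutators agree.
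\end{proof}

\subsection{The criterion}

\begin{theorem}\label{t:main}
Consider an adapted action of a compact Lie group $H$ on a compact connected Lie group $K$. A bundle gerbe $\calG$ on $K$ has an $H$-equivariant extension if and only if \eqref{eq:inv} holds and the equations \eqref{eq:1}--\eqref{eq:4} have a solution whose commutator is a holonomy form of $\calG$.
\end{theorem}

\begin{proof}
Suppose that $y\in H^3_H(K)$ extends $\DD(\calG)$. By Lemma \ref{l:real}, condition \eqref{eq:inv} holds and the real image of $y$ is $[\eta-\beta]$ for an admissible $b$. The pullback of $y$ to $Y$ is then $[\Omega-\delta\tilde w]$ for some $w$ with $\delta w\equiv\Omega$ and $w(D_\alpha)=0$. Lemma \ref{l:cochain} turns $w$ into a solution. Its commutator is a holonomy form by Lemma \ref{l:underlying}.

Conversely, a solution gives a class $[\Omega-\delta\tilde w]\in H^3(Y)$ with real image $\phi^*[\eta-\beta]$. By Lemma \ref{l:connected}, the pair $(K\hq N,Y)$ has no homology in degrees at most $3$. Hence $\phi^*$ is injective on $H^3$ with any coefficients, and $H^4(K\hq N,Y;\ZZ)$ injects into $H^4(K\hq N,Y;\RR)$. It follows that $[\Omega-\delta\tilde w]=\phi^*y$ for a class $y\in H^3_N(K)$ with real image $[\eta-\beta]$. By Lemmas \ref{l:real} and \ref{l:descent}, the class $y$ comes from $H^3_H(K)$. By Lemma \ref{l:underlying}, its restriction to $K$ has the same pullback to $Y_1$ as $\DD(\calG)$. Since $\phi_1^*$ is injective on $H^3$, the class $y$ extends $\DD(\calG)$.
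\end{proof}

For connected $H$, where we may always assume that the action is adapted, the criterion is a single congruence.

\begin{corollary}\label{c:Hconn}
Let $H$ be connected, and let $M$ be the integral lattice of $S$. Then $\calG$ has an $H$-equivariant extension if and only if $c(J\fs,\cdot,\cdot)=0$ and there are an admissible form $b$ and a holonomy form $\omega$ of $\calG$ with
\[
\omega(\lambda,J\mu)\equiv b(\mu,\lambda)\mod\ZZ\qquad(\lambda\in\Lambda,\ \mu\in M).
\]
\end{corollary}

\begin{proof}
Take $E=1$, so that $\Gamma=\Lambda$. By Lemma \ref{l:underlying}, each $\omega$ is the commutator of a function $u$ satisfying \eqref{eq:1} and \eqref{eq:2}. Equation \eqref{eq:3} is the stated congruence. When it holds, $u(J\mu,J\nu)+\frac12b(\mu,J\nu)$ is a symmetric $2$-cocycle on the free abelian group $M$. It is therefore a coboundary, which solves \eqref{eq:4}.
\end{proof}

\section{Equivariant bundle gerbes for the conjugation action}\label{s:conj}

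In this section $K$ is any compact Lie group, and the notation of Section \ref{ss:lie} refers to its identity component $K_0$.

\subsection{Arbitrary compact groups}\label{ss:all}

Choose one component $K_0x$ in each conjugacy class of $\pi_0K$, and let $H$ denote its stabilizer. Then $H^3_K(K)$ is the direct sum of the groups $H^3_H(K_0x)$. Consequently a gerbe on $K$ has an equivariant extension if and only if its Dixmier-Douady class is invariant under conjugation and its restriction to each chosen component has an $H$-equivariant extension.

Choose $x$ within its component so that $f=\Ad_x$ is pinned. The elements of $H$ that act on $K_0$ by pinned automorphisms form a compact group. It meets every component of $H$ and has identity component $\exp\fz$. By Section \ref{ss:affine} it contains a finite subgroup $E$ meeting every component of $H$. Identify $K_0$ with $K_0x$ by $k\mapsto kx$.

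\begin{theorem}\label{t:conj}
Let $K$ be a compact Lie group. Define $\Gamma$, $M$ and $j$ by \eqref{eq:conjdata}, and put $J=1-f$ and $a_h=0$. A bundle gerbe $\calG$ on $K_0x$ has an $H$-equivariant extension if and only if both of the following hold.
\begin{enumerate}
\item The forms $\ell$ and $c$ are $E$-invariant, and $c((1-f)\fz,\cdot,\cdot)=0$.
\item There is an $E$-invariant bilinear form $b_0$ on $\fz$ with $b_0(\xi,\xi-f\xi)=0$, such that for
\[
b(\xi,\zeta)=\tfrac12\ell(\xi+f\xi,\zeta)+b_0(\xi,\zeta)
\]
the equations \eqref{eq:1}--\eqref{eq:4} have a solution whose commutator is a holonomy form of $\calG$.
\end{enumerate}
\end{theorem}

\begin{proof}
The action of $H$ on $K_0$ is $h\cdot k=\Ad_h(k)\,hxh^{-1}x^{-1}$. Take $S=T$ with the positive chamber, so that $N$ contains $x$ and $E$. For $h\in N$, the commutator $hxh^{-1}x^{-1}$ lies in $N\cap K_0=T$, and $\Ad_h$ is pinned up to conjugation by an element of $T$. The action is therefore adapted, and we may take $a_h=0$ for $h\in E$.

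For $\xi\in\ft$ we have $a(\xi)=\xi$ and $a'(\xi)=f\xi$. Since $E$ meets the component of $x$, an $E$-invariant level is $f$-invariant, and so $\ell(\xi+f\xi,\xi-f\xi)=0$. The admissible forms are thus those listed in (2), and Theorem \ref{t:main} applies.
\end{proof}

The form given in the introduction for $c=0$ is \eqref{eq:group}. Note that $c=0$ whenever $\dim\fz\le2$.

\begin{corollary}\label{c:conn}
A bundle gerbe of level $\ell$ on a compact connected Lie group has an equivariant extension if and only if $\ell(\Lambda',\Lambda)\subset\ZZ$.
\end{corollary}

\begin{proof}
Here $J=0$ and $M=\Lambda$. By Corollary \ref{c:Hconn}, we need a form $b_0$ on $\fz$ such that $\ell+b_0$ is integral on $\Lambda\times\Lambda$. Since $b_0$ vanishes on $\Lambda'$, the condition is necessary. Conversely, write $\Lambda=\Lambda'\oplus\Lambda''$. The summand $\Lambda''$ projects isomorphically onto a lattice in $\fz$, so we may take $b_0=-\ell$ on $\Lambda''\times\Lambda''$.
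\end{proof}

\begin{remark}
For simple $K$ we have $\Lambda'=\Lambda$, and this is the theorem of \cite{Kr}. In general the condition is stronger than the one for the commutator subgroup. For $\U(n)/\ZZ_k$, put $d=\gcd(n,k)$ and let $\lambda_1^\vee$ be the first fundamental coweight. Then $\Lambda'=Q^\vee+\ZZ\frac nd\lambda_1^\vee$, and $\Lambda$ projects onto $P^\vee$, so a gerbe extends exactly when $d$ divides its integer level. Thus no gerbe of level one on $\U(4)/\ZZ_2$ extends, whereas the gerbe of level one on its commutator subgroup $\SO(6)$ does.
\eoe
\end{remark}

\subsection{Split groups}\label{ss:split}

Let $K=K_0\rtimes F$, where $K_0$ is semisimple and the finite group $F$ acts by pinned automorphisms, not necessarily faithfully. Let $F_f$ be the centralizer of $f\in F$.

By Lemma \ref{l:underlying}, a gerbe on $K_0f$ determines a central extension $\widehat\Lambda$ of $\Lambda$ by $\U(1)$ with commutator $\ee(\omega)$. Choose lifts $e_\alpha$ of the simple coroots. Any two choices are related by an automorphism of the extension, because characters of $Q^\vee$ extend to $\Lambda$. Automorphisms of $\widehat\Lambda$ are understood to fix $\U(1)$.

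\begin{theorem}\label{t:split}
A bundle gerbe on $K_0f$ has a $(K_0\rtimes F_f)$-equivariant extension if and only if both of the following hold.
\begin{enumerate}
\item The level is $F_f$-invariant, and the action of $F_f$ on $\Lambda$ lifts to an action on $\widehat\Lambda$ that permutes the $e_\alpha$.
\item $\omega(\lambda,\mu-f\mu)\equiv\frac12\ell(\lambda,\mu+f\mu)\bmod\ZZ$ for all $\lambda,\mu\in\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $x=f$ and $E=F_f$. Then $\Gamma=\Lambda\rtimes F_f$, $M=\Lambda$, $j\mu=\mu-f\mu$ and $b(\mu,\lambda)=\frac12\ell(\mu+f\mu,\lambda)$. Given a solution of \eqref{eq:group}, conjugation by $F_f\subset\Gamma$ gives (1). The second relation, with $\gamma\in\Lambda$, gives (2).

Conversely, put $\widehat\Gamma=\widehat\Lambda\rtimes F_f$. The first relation of \eqref{eq:group} holds for $\gamma\in\Lambda$ by Lemma \ref{l:underlying}, and for $\gamma\in F_f$ by (1). It therefore holds for their products. Define
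\[
m(\mu)=\hat\mu\,f(\hat\mu)^{-1},\qquad\hat\jmath(\mu)=\ee\big(-\tfrac12b(\mu,\mu)\big)\,m(\mu),
\]
where $\hat\mu$ is any lift of $\mu$. Since $f$ is central in $F_f$, the map $\hat\jmath$ is $F_f$-equivariant. Together with (2), this gives the second relation.

For the third, note that $b(\nu,f\mu)=b(\mu,\nu)$. Using (2) again,
\[
m(\mu+\nu)=m(\mu)\cdot f(\hat\mu)\,m(\nu)\,f(\hat\mu)^{-1}=\ee\big(b(\mu,\nu)\big)\,m(\mu)\,m(\nu).
\]
Hence $\hat\jmath(\mu+\nu)$ equals $\hat\jmath(\mu)\hat\jmath(\nu)$ times
\[
\ee\big(\tfrac12b(\mu,\nu)-\tfrac12b(\nu,\mu)\big)=\ee\big(\tfrac12b(\mu,\nu-f\nu)\big).\qedhere
\]
\end{proof}

\begin{corollary}\label{c:simple}
If $K_0$ is simple, a bundle gerbe on $K_0\rtimes F$ has an equivariant extension if and only if its Dixmier-Douady class is $F$-invariant and condition \textup{(2)} of Theorem \ref{t:split} holds on each component.
\end{corollary}

\begin{proof}
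We show that invariance implies (1). The image $O$ of $F_f$ in $\operatorname{Aut}(K_0)$ preserves $\ell$ and $\omega$. Each of its elements therefore lifts to $\widehat\Lambda$, and after adjusting by a character the lift permutes the $e_\alpha$. These lifts form an extension of $O$ by $\widehat Z=\Hom(Z,\U(1))$, which we must split. We may assume that $O$ and $Z$ are non-trivial.

If $Z=\ZZ_2^2$, then $O$ acts faithfully on $Z$. Thus $\widehat Z$ is a free $\ZZ_2$-linear module over a Sylow $2$-subgroup of $O$, and $H^2(O;\widehat Z)=0$. Otherwise $Z$ is cyclic and $O$ is generated by an involution $\sigma$. If $|Z|$ is odd, the extension splits. There remain $\SO(2n)$, $\operatorname{PSO}(4n+2)$, and $\SU(n)/\ZZ_k$ with $k$ even.

In these cases $\sigma$ acts on $Z$ by $-1$ and exchanges no adjacent simple roots. By \eqref{eq:2}, $e_\alpha$ commutes with $e_{\sigma\alpha}$, so a lift $\hat\sigma$ fixes every element over $(Q^\vee)^\sigma$. Let $\lambda$ represent a generator of $Z$. Then $\hat\sigma$ fixes $\hat\lambda\,\hat\sigma(\hat\lambda)$. It follows that $\hat\sigma^2=1$ provided
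\[
\omega(\lambda,\sigma\lambda)=\omega(\lambda,\lambda+\sigma\lambda)=\tfrac12\ell(\lambda,\lambda+\sigma\lambda)
\]
vanishes modulo $\ZZ$. For $\SO(2n)$ we can choose $\lambda=\sigma\lambda$. Gerbes on $\operatorname{PSO}(4n+2)$ have even integer level, and so do gerbes on $\SU(n)/\ZZ_k$ when $n/k$ is odd \cite{GR}. When $n/k$ is even, we can choose $\lambda\in2P^\vee$. In each case the expression vanishes.
\end{proof}

\subsection{Conjugation by an arbitrary compact group}\label{ss:inner}

An action of a disconnected group by inner automorphisms need not be adapted, but it can be treated directly. Let $G$ be the universal cover of $[K_0,K_0]$, with centre $C=P^\vee/Q^\vee$, and let $\bar G=G/C$. We regard the level $\ell$ of a gerbe as a class in $H^3(G)$. It induces a pairing $C\times C\to\RR/\ZZ$.

Let $C\times\bar G$ act on $G$ by translation and conjugation. Since $G$ is $2$-connected, any homomorphism $L\to C\times\bar G$ gives an exact sequence
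\begin{equation}\label{eq:serre}
H^3(BL)\to H^3_L(G)\to H^3(G)\xrightarrow{\ \tau\ }H^4(BL),
\end{equation}
natural in $L$. In the universal case $L=C\times\bar G$, the class $\tau(\ell)$ vanishes on $B\bar G$, because $\bar G$ has a fixed point. Hence $\tau(\ell)=\tau_0+\tau_1$, where
\[
\tau_0\in H^4(BC),\qquad\tau_1\in H^4(BC\wedge B\bar G)=H^2(B\bar G;\widehat C)=\Hom(C,\widehat C).
\]

\begin{lemma}\label{l:tau}
Up to a common sign, $\tau_0$ is the restriction of the class $q(\xi)=\frac12\ell(\xi,\xi)$ in $H^4(BG)$, and $\tau_1$ is the pairing induced by $\ell$.
\end{lemma}

\begin{proof}
For the two-sided action of $G\times G$, the Borel fibration is the diagonal $BG\to BG\times BG$, and $\ell$ transgresses to $\pm(q\otimes1-1\otimes q)$. Let $T_G\subset G$ and $\bar T\subset\bar G$ be the maximal tori, and let $T_G\times\bar T$ act by $g\mapsto t\Ad_{\bar t}(g)$. Passing to the finite cover $T_G\times T_G$, we find that the transgression is
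\[
\pm\big(q(\xi+\zeta)-q(\zeta)\big)=\pm\big(q(\xi)+\ell(\xi,\zeta)\big).
\]
Now restrict to $C\times\bar T$. This determines $\tau_1$, because $\Hom(C,\widehat C)$ injects into $H^2(B\bar T;\widehat C)=\Hom(P^\vee,\widehat C)$.
\end{proof}

\begin{theorem}\label{t:inner}
Let $K$ be connected, and let a compact Lie group $H$ act on $K$ through a homomorphism $H\to\bar G$. A bundle gerbe of level $\ell$ has an $H$-equivariant extension if and only if the homomorphism
\[
C\to\widehat Z=\Hom(Z,\U(1)),\qquad\zeta\mapsto\ee(\ell(\zeta,\cdot)),
\]
extends to a continuous homomorphism on $\widetilde H=H\times_{\bar G}G$.
\end{theorem}

\begin{proof}
Since $K=(G\times\fz)/Z$, we have $K\hq H\simeq G\hq(Z\times H)$, where $Z$ acts through its projection to $C$. Apply \eqref{eq:serre} with $L=Z$. It shows that $\tau_0$ vanishes on $BZ$, because a gerbe of level $\ell$ exists. It also shows that two classes of the same level differ by a class from $BZ$, and all such classes extend. Now take $L=Z\times H$. We see that the gerbe extends exactly when $\tau_1$ vanishes on $BZ\times BH$.

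Write $Z$ as a sum of cyclic groups $Z_i$. Since $H^2(B\bar G;\widehat C)$ is additive in $C$, the pullback of $\tau_1$ is a sum of classes pulled back from the spaces $BZ_i\wedge BH$. It vanishes if and only if each of these does. The group $H^4(BZ_i\wedge BH)$ equals $H^2(BH;\widehat Z_i)$ if $Z_i$ is finite, and $H^3(BH;\ZZ)$ otherwise. In both cases it classifies central extensions of $H$ by $\widehat Z_i$, naturally in $H$ and $Z_i$. By Lemma \ref{l:tau}, the class in question is, up to sign, the pushout of $\widetilde H$ along $C\to\widehat Z_i$. This pushout splits if and only if $C\to\widehat Z_i$ extends to $\widetilde H$.
\end{proof}

\subsection{An obstruction from the component group}\label{ss:example}

We end by showing that the cohomology of $\pi_0K$ does enter Theorem \ref{t:conj}, even when $K_0$ is simple and simply connected and $K$ acts on it by inner automorphisms.

Let $n$ be odd. Let $\widetilde F$ be a central extension of a finite abelian group $F$ by $\ZZ_n$, with class $\varepsilon\in H^2(F;\ZZ_n)$ and commutator form $\kappa$. Put $K=(\SU(n)\times\widetilde F)/\ZZ_n$.

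\begin{proposition}\label{p:example}
The gerbe of integer level $m$ on the component $f\in F$ has a $K$-equivariant extension if and only if
\[
\tfrac mn\,\kappa(\cdot,f)\cup\varepsilon=0\quad\text{in }H^3(F;\RR/\ZZ).
\]
In particular, let $n=p$ be an odd prime and let $\widetilde F$ be extraspecial of order $p^5$. Then every gerbe on the identity component extends, while a gerbe on any other component extends if and only if $p$ divides its level.
\end{proposition}

\begin{proof}
Choose $x\in\widetilde F$ over $f$. The group $K$ acts on $\SU(n)x\cong\SU(n)$ through the homomorphism $(\kappa(\cdot,f),\Ad):K\to C\times\bar G$. We apply Lemma \ref{l:tau}. The class $\tau_0$ is a multiple of the second Chern class of $n$ copies of a character of $\ZZ_n$. It is therefore divisible by $\binom n2$, and so vanishes.

The extension $G\to\bar G$ pulls back to $\SU(n)\times\widetilde F\to K$, whose class is the pullback of $\pm\varepsilon$. The pairing on $C=\ZZ_n$ has the value $-m/n$ on the standard generator. Hence $\tau_1$ is, up to sign, the pullback to $BK$ of the Bockstein of $\frac mn\kappa(\cdot,f)\cup\varepsilon$. This Bockstein is injective because $F$ is finite, and $H^4(BF)\to H^4(BK)$ is injective because $B\SU(n)$ is $3$-connected. The first claim now follows from \eqref{eq:serre}.

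In the extraspecial case, $\kappa$ is a symplectic form on $F=\ZZ_p^4$. For $f\ne0$, choose $f_1$ with $\kappa(f_1,f)\ne0$, and choose $f_2,f_3$ orthogonal to $f$ with $\kappa(f_2,f_3)\ne0$. On the $3$-torus in $BF$ spanned by $f_1,f_2,f_3$, the class $\kappa(\cdot,f)\cup\varepsilon$ takes the value $\pm\kappa(f_1,f)\kappa(f_2,f_3)$. This is non-zero in $\ZZ_p$, so the obstruction vanishes exactly when $p$ divides $m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BX} K.~Behrend and P.~Xu, \emph{Differentiable stacks and gerbes}, J. Symplectic Geom. \textbf{9} (2011), 285--341.

\bibitem{Br} J.-L.~Brylinski, \emph{Gerbes on complex reductive Lie groups}, arXiv:math/0002158.

\bibitem{BD} J.-L.~Brylinski and P.~Deligne, \emph{Central extensions of reductive groups by $K_2$}, Publ. Math. IH\'ES \textbf{94} (2001), 5--85.

\bibitem{CS} J.~Cheeger and J.~Simons, \emph{Differential characters and geometric invariants}, Lecture Notes in Math. 1167, Springer, 1985, 50--80.

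\bibitem{Du} J.~L.~Dupont, \emph{Curvature and characteristic classes}, Lecture Notes in Math. 640, Springer, 1978.

\bibitem{FHT} D.~S.~Freed, M.~J.~Hopkins and C.~Teleman, \emph{Loop groups and twisted $K$-theory III}, Ann. of Math. \textbf{174} (2011), 947--1007.

\bibitem{FGT} P.~de Fromont, K.~Gaw\c{e}dzki and C.~Tauber, \emph{Global gauge anomalies in coset models of conformal field theory}, arXiv:1301.2517.

\bibitem{GR} K.~Gaw\c{e}dzki and N.~Reis, \emph{Basic gerbe over non-simply connected compact groups}, J. Geom. Phys. \textbf{50} (2004), 28--55.

\bibitem{GSW1} K.~Gaw\c{e}dzki, R.~R.~Suszek and K.~Waldorf, \emph{WZW orientifolds and finite group cohomology}, arXiv:hep-th/0701071.

\bibitem{GSW2} K.~Gaw\c{e}dzki, R.~R.~Suszek and K.~Waldorf, \emph{Global gauge anomalies in two-dimensional bosonic sigma models}, arXiv:1003.4154.

\bibitem{Kr} D.~Krepski, \emph{Basic equivariant gerbes on non-simply connected compact simple Lie groups}, arXiv:1712.08294.

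\bibitem{Me} E.~Meinrenken, \emph{The basic gerbe over a compact simple Lie group}, Enseign. Math. \textbf{49} (2003), 307--333.

\bibitem{Mo} S.~Mohrdieck, \emph{A Steinberg cross-section for non-connected affine Kac-Moody groups}, arXiv:math/0401203.

\bibitem{Mu} M.~K.~Murray, \emph{Bundle gerbes}, J. London Math. Soc. \textbf{54} (1996), 403--416.

\bibitem{NQ} D.~Ni and K.~Qi, \emph{An explicit construction of $\mathbb{S}^1$-gerbes over the stack $[G/G]$}, arXiv:2601.05183.

\bibitem{St} M.~Sti\'enon, \emph{Equivariant Dixmier-Douady classes}, Math. Res. Lett. \textbf{17} (2010), 127--145.

\bibitem{TL} V.~Toledano Laredo, \emph{Positive energy representations of the loop groups of non-simply connected Lie groups}, Comm. Math. Phys. \textbf{207} (1999), 307--339.

\end{thebibliography}

\end{document}
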